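\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conv}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}\newcommand\cE{\mathcal E}\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}\newcommand\cH{\mathcal H}\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}\newcommand\cP{\mathcal P}\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}\newcommand\cT{\mathcal T}\newcommand\cW{\mathcal W}
\newcommand\cZ{\mathcal Z}
\newcommand\Z{\mathbb Z}\newcommand\Cx{\mathbb C^\times}
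\newcommand\Sym{\mathfrak S}\newcommand\one{\mathbf 1}
\newcommand\id{\mathrm{id}}\newcommand\rev{\mathrm{rev}}\newcommand\loc{\mathrm{loc}}
\newcommand\sVec{\mathrm{sVec}}\newcommand\coev{\mathrm{coev}}
\newcommand\tc{\tilde c}
\DeclareMathOperator\Hom{Hom}\DeclareMathOperator\End{End}
\DeclareMathOperator\Rep{Rep}\DeclareMathOperator\Spin{Spin}

\title{Permutation defects\\ for degenerate braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a modular category $\cC$, the permutations of the factors of $\cC^{\boxtimes N}$ are known to be realised by Azumaya algebras, whose module categories form an $\Sym_N$-crossed braided category. We treat an arbitrary braided fusion category $\cC$, taking the power over its M\"uger centre. Every permutation invariant is still realised by an Azumaya algebra. An $\Sym_N$-crossed extension over the centre exists, for one $N\ge2$ or equivalently for all $N$, if and only if $\cC$ has index at most two in a braided fusion category with Tannakian centre. This condition holds for all super-modular categories, and we construct a premodular category for which it fails. For permutation groups that lift to $\Spin(N)$ the crossed extension exists for every $\cC$.
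\end{abstract}

\section{Introduction}

A non-degenerate braided fusion category is a higher analogue of a central simple algebra, and its invertible module categories correspond to the units of the algebra. For a central simple algebra $A$, the action of the symmetric group $\Sym_N$ on $A^{\otimes N}$ is inner: it comes from a homomorphism into the group of units. The same holds for a separable algebra with larger centre, provided the tensor power is taken over that centre. For superalgebras it fails. The $N$th power of the Clifford algebra on one generator is the Clifford algebra on $N$ generators, in which only even permutations are implemented by even units, and in general only after passing to the spin cover.

\medskip

The categorical counterpart of the first statement is known. Barmeier, Fuchs, Runkel and Schweigert \cite{BFRS} made a braided category $\cC$ into a module category over $\cC\boxtimes\cC$. For modular $\cC$ they proved that it comes from an Azumaya algebra whose modular invariant is the transposition, and deduced that all permutation modular invariants are realised. They proposed to complete these data to an $\Sym_N$-crossed braided category with neutral component $\cC^{\boxtimes N}$. For $N=2$ this was done in \cite{BS}. Gannon and Jones \cite{GJ} established the existence for all $N$ and all non-degenerate braided fusion categories, as conjectured by M\"uger, by means of the obstruction theory of \cite{ENO2}. For more explicit information when $N=2$ see \cite{EJP,LR}.

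In this paper we drop the assumption of non-degeneracy. Let $\cC$ be any braided fusion category and $\cE$ its M\"uger centre. Invertible module categories cannot move transparent objects, so $\cC^{\boxtimes N}$ has to be replaced by the power $\cC_N$ taken over $\cE$. This is also the category that describes $N$ layers of a topological phase with local particles $\cE$. Theorem~\ref{thm:azu} shows that the module category of \cite{BFRS} is always invertible over $\cC_2$, and that every permutation invariant of $\cC_N$ is realised by an Azumaya algebra.

One might then expect the theorem of Gannon and Jones to hold for every $\cC$. It does not, and our main result, Theorem~\ref{thm:main}, gives its exact range. For each $N\ge2$, \emph{the permutation action on $\cC_N$ has a crossed extension in which $\cE$ stays transparent if and only if $\cC$ has index at most two in a braided fusion category with Tannakian centre}. In physical terms, the layer permutations can be gauged precisely when fermion parity can be gauged without breaking the remaining symmetry. Proposition~\ref{prop:example} provides a premodular category violating this condition. As for Clifford algebras, the obstruction disappears on the spin cover: by Theorem~\ref{thm:spin}, a permutation group that lifts to $\Spin(N)$ has a crossed extension for every $\cC$.

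\medskip

Besides \cite{GJ}, the proofs use the description of minimal non-degenerate extensions by Johnson-Freyd and Reutter \cite{JR} and an embedding theorem of Johnson-Freyd \cite{JF}. The obstructions to gauging fermion parity in the presence of a symmetry were studied in \cite{GV,FVM,BB,ABK}, and our example is built on the degree three obstruction found there. A relation between transpositions and fermion parity was observed for vertex operator superalgebras by Barron and Vander Werf \cite{BV}. Proposition~\ref{prop:parity} is a categorical form of that relation, which also recovers a tensor product and a braiding.

The plan is as follows. Section~\ref{sec:modules} introduces the relative powers and their module categories. In section~\ref{sec:ext} we state the main theorem and collect ways of producing crossed extensions. Sufficiency of the condition is proved in section~\ref{sec:tann} and necessity in section~\ref{sec:sector}. Section~\ref{sec:spin} treats spin permutation groups, and section~\ref{sec:final} contains examples and concluding remarks.

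\section{Module categories over relative powers}\label{sec:modules}

We first fix notation; for background see \cite{DGNO,DNO}.

\begin{conv}
The ground field is $\mathbb C$, subcategories are fusion subcategories, and $\dim$ of an object or a category is its Frobenius--Perron dimension. For a subcategory $\cP$ of a braided fusion category $\cD$, the centraliser is denoted by $Z_\cD(\cP)$, and the index is $\dim\cD/\dim\cP$. The centre of $\cD$ is $\cD':=Z_\cD(\cD)$, while $\cZ(-)$ is the Drinfeld centre. Throughout, $\cC$ is a braided fusion category and $\cE=\cC'$.
\end{conv}

By \cite[Cor.\,3.11, Thm.\,3.14]{DGNO},
\begin{equation}\label{eq:cent}
 \dim\cP\,\dim Z_\cD(\cP)=\dim\cD\,\dim(\cP\cap\cD'),\qquad
 Z_\cD(Z_\cD(\cP))=\cP\vee\cD' .
\end{equation}
By Deligne's theorem \cite{De}, $\cE\simeq\Rep(G,z)$ for a finite group $G$ and a central element $z$ with $z^2=1$. We regard the parity $z$ as a tensor automorphism of the identity functor of $\cE$. The even objects form the largest Tannakian subcategory $\cE_0=\Rep K$, where $K=G/\langle z\rangle$.

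Let $R\in\cE^{\boxtimes N}$ be the \'etale algebra obtained by applying the right adjoint of $\otimes\colon\cE^{\boxtimes N}\to\cE$ to $\one$. The \emph{relative power} is the category of $R$-modules
\[
 \cC_N:=\cC\boxtimes_\cE\cdots\boxtimes_\cE\cC=(\cC^{\boxtimes N})_R ,
\]
see \cite[Sect.\,2.5]{DNO}. It is braided, with centre $\cE$ and dimension $(\dim\cC)^N/(\dim\cE)^{N-1}$. It is generated by the images of $N$ braided embeddings $\iota_j\colon\cC\to\cC_N$, which centralise each other and agree on $\cE$. The symmetry of $\cE$ makes $R$ an $\Sym_N$-equivariant algebra. Hence $\Sym_N$ acts on $\cC_N$ by braided autoequivalences, and the restriction of this action to $\cE$ is canonically trivialised.

A right module category $\cT$ over a braided fusion category $\cB$ has two braided induction functors $\alpha^\pm\colon\cB\to\End_\cB(\cT)$. Here $\alpha^\pm_Y$ is the action of $Y$, made into a module functor by the braiding or by its inverse. If both are equivalences, $\cT$ is called \emph{invertible}, and an algebra with module category $\cT$ is called \emph{Azumaya}. The invertible module categories form a group, and the relation $\alpha^+\cong\alpha^-\circ\partial(\cT)$ defines a homomorphism $\partial$ to the group of braided autoequivalences of $\cB$ \cite{ENO2,DN1}. For transparent $Y$ one has $\alpha_Y^+=\alpha^-_Y$. So when $\cE$ is non-trivial, no invertible module category over $\cC\boxtimes\cC$ can exchange the factors. Over the relative power we have

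\begin{theorem}\label{thm:azu}
For every $g\in\Sym_N$ there is an Azumaya algebra in $\cC_N$ such that
\[
 \dim_{\mathbb C}\Hom(\alpha^+_X,\alpha^-_Y)=\delta_{g(X),Y}
\]
for all simple $X,Y$. For the transposition in $\Sym_2$, its module category can be taken to be $\cC$ with the associator $\psi^{(0)}$ of \cite{BFRS}.
\end{theorem}

\begin{proof}
Since $\partial$ is a homomorphism, we may assume that $g=(j\ j{+}1)$. Multiplication of the factors $j$ and $j+1$, with tensor structure
\[
 \id\otimes c_{U_2,V_1}\otimes\id\colon\ U_1\otimes U_2\otimes V_1\otimes V_2\to U_1\otimes V_1\otimes U_2\otimes V_2 ,
\]
descends to a dominant tensor functor $\pi\colon\cC_N\to\cC_{N-1}$ \cite[Sect.\,2.5]{DNO}. Let $\cT$ be $\cC_{N-1}$ with the right action through $\pi$. It is indecomposable, so $\End_{\cC_N}(\cT)$ is a fusion category of dimension $\dim\cC_N$.

Consider $Y=\iota_1(U_1)\otimes\cdots\otimes\iota_N(U_N)$ with all $U_i$ simple. Identify $\cC$ with the $j$th factor of $\cC_{N-1}$ and write $\pi(Y)=U\otimes V$, where $U=U_j$. A module transformation $\varphi\colon\mathrm{Id}\to\alpha^+_Y$ is determined by $\varphi_\one\colon\one\to U\otimes V$. For $W\in\cC$, both $\iota_j(W)$ and $\iota_{j+1}(W)$ take $\one\in\cT$ to $W$. The corresponding structure maps $W\otimes U\otimes V\to U\otimes V\otimes W$ of $\alpha_Y^+$ are
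\[
 (\id\otimes c_{W,V})(c_{W,U}\otimes\id)\qquad\text{and}\qquad
 (\id\otimes c_{W,V})(c^{-1}_{U,W}\otimes\id).
\]
Each carries $\varphi_W$ to $\varphi_\one\otimes\id_W$. Therefore $c_{W,U}c_{U,W}\otimes\id_V$ fixes $(\id\otimes c_{W,V}^{-1})(\varphi_\one\otimes\id_W)$. If $\varphi_\one\neq0$, composing with a suitable morphism $V\to U^*$ replaces $\varphi_\one$ by $\coev_U$, and we conclude that $c_{W,U}c_{U,W}=\id$. Thus $U\in\cE$. Then $Y$ lies in the subcategory generated by the factors other than the $j$th, on which $\pi$ is an equivalence. In all cases
\[
 \dim_{\mathbb C}\Hom(\mathrm{Id},\alpha^+_Y)\le\dim_{\mathbb C}\Hom(\one,Y).
\]
Every simple object of $\cC_N$ occurs in some such $Y$. So the tensor functor $\alpha^+$ is fully faithful, and by equality of dimensions it is an equivalence.

In \cite[Sect.\,3]{BFRS} it is shown that $(c_{V,M}c_{M,V}\otimes\id_U)(\id_M\otimes c_{U,V})$ is an isomorphism $\alpha^+_{U\boxtimes V}\to\alpha^-_{V\boxtimes U}$ of module functors. Use it in the factors $j,j+1$, and use the double braiding with $M$ in each remaining factor. These morphisms are composed of braidings, so they commute with moving a transparent object from one factor to another. They therefore give isomorphisms $\alpha^+_Y\cong\alpha^-_{g(Y)}$ that are natural in $Y\in\cC_N$. Hence $\alpha^-$ is an equivalence as well, and the formula follows.
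\end{proof}

The isomorphisms $\alpha^+_Y\cong\alpha^-_{g(Y)}$ need not be monoidal in $Y$. The theorem therefore does not yet provide the components of a crossed category.

\section{Crossed extensions}\label{sec:ext}

A $\Gamma$-crossed braided fusion category is a graded fusion category $\cF=\bigoplus_{g\in\Gamma}\cF_g$ with a $\Gamma$-action and isomorphisms $c_{X,Y}\colon X\otimes Y\to g(Y)\otimes X$ for $X\in\cF_g$, subject to the axioms of \cite[Def.\,4.41]{DGNO}. All gradings are assumed to be faithful. An action on $\cB$ \emph{over its centre} is a braided action together with a trivialisation on $\cB'$.

\begin{definition}\label{def:ext}
Let a finite group $\Gamma$ act on $\cB$ over its centre. An \emph{extension} of the action is a $\Gamma$-crossed braided fusion category $\cF$ with $\cF_e=\cB$ that induces the given action and in which $\cB'$ stays transparent. The last condition means that
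\[
 U\otimes X\to X\otimes U\to g(U)\otimes X\cong U\otimes X
\]
is the identity for all $U\in\cB'$ and $X\in\cF_g$. We call $\cC$ \emph{$N$-permutable} if the action of $\Sym_N$ on $\cC_N$ has an extension.
\end{definition}

Extensions can be pulled back along group homomorphisms. Symmetric categories are $N$-permutable, because $\cE_N=\cE$ with the trivial action. Non-degenerate categories are $N$-permutable by \cite[Thm.\,1.1]{GJ}. We can now state

\begin{theorem}\label{thm:main}
For a braided fusion category $\cC$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cC$ is $N$-permutable for every $N$.
\item[\rm(ii)] $\cC$ is $N$-permutable for some $N\ge2$.
\item[\rm(iii)] $\cC$ has index at most two in a braided fusion category $\cD$ whose centre is Tannakian.
\end{itemize}
\end{theorem}

If $z=1$, then (iii) holds with $\cD=\cC$. Suppose that $z\ne1$ and that $\cD$ is as in (iii). Then $\cC\cap\cD'\subset\cE_0$ and $\cE\subset Z_\cD(\cC)$, and \eqref{eq:cent} forces the index to be two and both inclusions to be equalities. As $\cD'\subset Z_\cD(\cC)\subset\cC$, it follows that
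\begin{equation}\label{eq:parity}
 \cD'=\cE_0\qquad\text{and}\qquad \cC=Z_\cD(\cE).
\end{equation}

The proof of the theorem occupies the next two sections. We prepare it with two lemmas. For an \'etale algebra $A$ in $\cB$, the largest subobject $A\cap\cB'$ that lies in $\cB'$ is again \'etale. If $A\cap\cB'=\one$, the category $\cB_A^\loc$ of local modules has centre $\cB'$ and dimension $\dim\cB/(\dim A)^2$ \cite[Sects.\,3,\,4]{DNO}. If $\Gamma$ acts on $\cB$ over $\cB'=\cE$, the equivariantisation $\cB^\Gamma$ has centre $\cE\boxtimes\Rep\Gamma$, and we identify $\cE$ with the first factor.

\begin{lemma}\label{lem:crit}
Let $\Gamma$ act on $\cB$ over $\cB'=\cE$.
\begin{itemize}
\item[\rm(a)] The action has an extension if and only if $\cB^\Gamma$ embeds in a braided fusion category $\cG$ with $\cG'=\cE$ and $\dim\cG=|\Gamma|^2\dim\cB$.
\item[\rm(b)] This is the case if there are braided fusion categories $\cP\subset\cH$ with $\cB^\Gamma\subset Z_\cH(\cP)$, $\cH'\subset\cP'=\cE$ and $\dim Z_\cH(\cP)=|\Gamma|^2\dim\cB$.
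\item[\rm(c)] If the action has an extension and $A$ is a $\Gamma$-equivariant \'etale algebra with $A\cap\cE=\one$, then the action on $\cB_A^\loc$ has an extension.
\item[\rm(d)] Given $\Gamma\to\Sym_N\subset\Sym_{N+k}$, if the action on $\cC_{N+k}$ has an extension, then so does the action on $\cC_N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \cite[Thm.\,4.44, Prop.\,4.56]{DGNO}, $\cF\mapsto\cG=\cF^\Gamma$ identifies faithfully graded $\Gamma$-crossed braided categories with braided categories containing $\Rep\Gamma$ such that $\cG'\cap\Rep\Gamma$ is trivial. Moreover $Z_\cG(\Rep\Gamma)=\cF_e^\Gamma$. The transparency condition of Definition~\ref{def:ext} says that $\cE\subset\cG'$. For an extension we thus have $\cE\subset\cG'\subset\cE\boxtimes\Rep\Gamma$, whence $\cG'=\cE$. Conversely, for $\cG$ as stated, \eqref{eq:cent} gives $Z_\cG(\Rep\Gamma)=\cB^\Gamma$, so de-equivariantising $\cG$ yields an extension.

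(b) By \eqref{eq:cent}, the centre of $Z_\cH(\cP)$ is $Z_\cH(\cP)\cap\cP=\cE$.

(c) Regard $A$ as an algebra in $\cB^\Gamma\subset\cG$. Then $\cG_A^\loc$ contains $(\cB_A^\loc)^\Gamma$ and has the centre and dimension required in (a).

(d) Let $\cH$ be the category that (a) provides for $\cC_{N+k}$. Apply (b) with $\cP=\cC_k$, generated by the last $k$ factors and given the trivial equivariant structure.
\end{proof}

\begin{lemma}\label{lem:cent}
Let $\cP\subset\cD$ be braided fusion categories. If both are $N$-permutable, then so is $Z_\cD(\cP)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crit}(a), permutability is preserved by reversing the braiding. It is preserved by Deligne products, since extensions $\cF$ and $\widetilde\cF$ give the extension $\bigoplus_g\cF_g\boxtimes\widetilde\cF_g$.

Next let $\cC$ be $N$-permutable and $A\in\cC$ a connected \'etale algebra. We claim that $\cC_A^\loc$ is $N$-permutable. Passing first to modules over $A\cap\cE$, we need only treat two cases. If $A\in\cE$, then $\cC_A$ has centre $\cE_A$ and $(\cC_A)_N=(\cC_N)_A$. With $\cG$ as in Lemma~\ref{lem:crit}(a) for $\cC_N$, the category $\cG_A$ satisfies that criterion for $(\cC_N)_A$. If $A\cap\cE=\one$, the image $A_N$ of $A^{\boxtimes N}$ in $\cC_N$ is an equivariant \'etale algebra. It satisfies $A_N\cap\cE=\one$, because $R\in\cE^{\boxtimes N}$ and $A^{\boxtimes N}\cap\cE^{\boxtimes N}=\one$. Both $(\cC_N)^\loc_{A_N}$ and $(\cC_A^\loc)_N$ are the category of local $(R\otimes A^{\boxtimes N})$-modules in $\cC^{\boxtimes N}$, so Lemma~\ref{lem:crit}(c) applies. This proves the claim. The same two steps give
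\begin{equation}\label{eq:locdim}
 \dim\cC_A^\loc=\dim\cC\,\dim(A\cap\cE)/(\dim A)^2 .
\end{equation}

Now take the canonical \'etale algebra $A_\cP=\bigoplus_X X^*\boxtimes X$ in $\cP\boxtimes\cP^\rev\subset\cD\boxtimes\cP^\rev$, where $X$ runs over the simple objects of $\cP$ \cite[Sect.\,3.2]{DNO}. The braided functor
\begin{equation}\label{eq:coset}
 Z_\cD(\cP)\longrightarrow(\cD\boxtimes\cP^\rev)^\loc_{A_\cP},\qquad Y\longmapsto(Y\boxtimes\one)\otimes A_\cP
\end{equation}
is fully faithful, since $\one$ is the only summand of $A_\cP$ in $\cD\boxtimes\one$. The transparent part of $A_\cP$ has dimension $\dim(\cP\cap\cD')$. By \eqref{eq:cent} and \eqref{eq:locdim} the two sides of \eqref{eq:coset} have the same dimension, so the functor is an equivalence.
\end{proof}

\section{Tannakian centres}\label{sec:tann}

A braided action of a group $\Lambda$ on a non-degenerate category has an obstruction class $o_4\in H^4(\Lambda,\Cx)$, which we call its \emph{anomaly}. It is natural in $\Lambda$, additive under Deligne products, and zero exactly when there is a crossed extension \cite[Sects.\,7,\,8]{ENO2}. We need two facts about a fusion category $\cA$.
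\begin{itemize}
\item If $H^4(\Lambda,\Cx)=0$, every braided action of $\Lambda$ on $\cZ(\cA)$ is induced by a $\Lambda$-graded extension of $\cA$ \cite[Thms.\,1.1,\,1.3]{ENO2}.
\item An action induced by a graded extension has zero anomaly, because the relative centre of $\cA$ in that extension is a crossed extension of $\cZ(\cA)$ \cite[Sect.\,3]{GNN}.
\end{itemize}
These constructions and their coherence conditions involve only finitely many homogeneous components at a time, so they apply to infinite $\Lambda$ as well.

\begin{lemma}\label{lem:anomaly}
Let a finite group $L$ act on a non-degenerate braided fusion category $\cM$. Let $L\times\Sym_N$ act on $\cM^{\boxtimes N}\boxtimes(\cM^\rev)^{\boxtimes N}$, with $L$ acting diagonally on all factors and $\Sym_N$ permuting the first $N$ factors. This action has zero anomaly.
\end{lemma}

\begin{proof}
Let $u$ be the anomaly of $L\times\Sym_N$ on $\cM^{\boxtimes N}$. We first show that $u$ is pulled back from $L$.

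Let $X$ be the $3$-skeleton of $BL$. By the Kan--Thurston theorem \cite{KT} there are a discrete group $\Pi$ and a homology isomorphism $B\Pi\to X$. Then $H^4(\Pi,\Cx)=0$, and the resulting homomorphism $\Pi\to L$ induces injections on cohomology with trivial coefficients in degrees at most three.

Let $\Pi$ act on $\cZ(\cM)=\cM\boxtimes\cM^\rev$ through $L$ on the first factor and trivially on the second. This action is induced by a $\Pi$-graded extension $\cW$ of the fusion category $\cM$. The crossed product $\cW^{\boxtimes N}\rtimes\Sym_N$ is a $(\Pi^N\rtimes\Sym_N)$-graded extension of $\cM^{\boxtimes N}$, and it induces the wreath product action on $\cZ(\cM)^{\boxtimes N}$. On the subgroup $\Pi\times\Sym_N$, that action is the product of our action on $\cM^{\boxtimes N}$ and the permutation action on $(\cM^\rev)^{\boxtimes N}$. The latter has zero anomaly by \cite{GJ}. Hence $u$ vanishes on $\Pi\times\Sym_N$.

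In the derived category of abelian groups, the cochain complex $C^*(\Sym_N,\Cx)$ is isomorphic to its cohomology. Fixing such an isomorphism gives a decomposition
\[
 H^4(\Lambda\times\Sym_N,\Cx)\cong\bigoplus_{i=0}^4H^i\big(\Lambda,H^{4-i}(\Sym_N,\Cx)\big)
\]
that is natural in $\Lambda$, in which the summand $i=4$ consists of the classes pulled back from $\Lambda$. By the choice of $\Pi$, the components of $u$ with $i\le3$ vanish, as claimed.

By additivity, the anomaly in the statement is also pulled back from $L$. Its restriction to $L$ belongs to the action on $\cZ(\cM^{\boxtimes N})$ induced by the graded extension $\cM^{\boxtimes N}\rtimes L$, and is therefore zero.
\end{proof}

\begin{proposition}\label{prop:tann}
If $\cE$ is Tannakian, then $\cC$ is $N$-permutable for every $N$.
\end{proposition}

\begin{proof}
Write $\cC=\cM^K$ with $\cM$ non-degenerate. Then $\cC_N=(\cM^{\boxtimes N})^K$ for the diagonal action. By Lemmas~\ref{lem:anomaly} and~\ref{lem:crit}(a), the category $\big(\cM^{\boxtimes N}\boxtimes(\cM^\rev)^{\boxtimes N}\big)^{K\times\Sym_N}$ embeds in a non-degenerate category $\cH$ of dimension $(N!\,\dim\cC_N)^2$. The subcategories $\cC_N^{\Sym_N}$ and $\cP=\cC_N^\rev$ of $\cH$ centralise each other and share $\cE=\Rep K$. Since $\dim Z_\cH(\cP)=N!^2\dim\cC_N$, Lemma~\ref{lem:crit}(b) applies.
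\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(iii)$\Rightarrow$(i)}]
For $z=1$ this is Proposition~\ref{prop:tann}. Otherwise $\cC=Z_\cD(\cE)$ by \eqref{eq:parity}. Here $\cD$ is $N$-permutable by Proposition~\ref{prop:tann} and $\cE$ is symmetric, so Lemma~\ref{lem:cent} gives the claim.
\end{proof}

\section{The twisted sector of a transposition}\label{sec:sector}

For the converse we construct the odd part of $\cD$ from the twisted sector of a transposition. We recall the data of which such an odd part consists.

A \emph{braided module category} over $\cC$ \cite{DN2} can be described as a bimodule category $\cT$ with natural isomorphisms $c_{U,X}\colon U\otimes X\to X\otimes U$ and $c_{X,U}\colon X\otimes U\to U\otimes X$, for $U\in\cC$ and $X\in\cT$, that satisfy the six hexagon identities with exactly one argument in $\cT$. By a \emph{pairing} we mean an equivalence $r\colon\cT\boxtimes_\cC\cT\to\cC$ of braided module categories. This is a bimodule equivalence for which the hexagon identities for $c_{U,r(X,Y)}$ and $c_{r(X,Y),U}$ hold. A pair $(\cT,r)$ defines a tensor product on $\cC\oplus\cT$, together with all constraints that have an argument in $\cC$.

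A \emph{completion} of $(\cT,r)$ is a choice of associator for three objects of $\cT$ and of braiding for two objects of $\cT$ that makes $\cC\oplus\cT$ a braided fusion category. The coherence conditions with an argument in $\cC$ determine each of these up to a scalar. Two completions therefore differ by a normalised abelian $3$-cocycle on $\Z/2$. So if there is a completion, there are exactly four.

A braided fusion category $\cS$ is \emph{slightly degenerate} if $\cS'=\sVec$; we denote its transparent fermion by $f$. A \emph{minimal extension} of $\cS$ is a non-degenerate category containing $\cS$ with index two. Minimal extensions $\cM_i$ of $\cS_i$ can be \emph{stacked} \cite{LKW}: with $R$ as in section~\ref{sec:modules} for $\sVec$, the category
\[
 \cM_1\odot\cdots\odot\cM_n:=(\cM_1\boxtimes\cdots\boxtimes\cM_n)_R^\loc
\]
is a minimal extension of $\cS_1\boxtimes_{\sVec}\cdots\boxtimes_{\sVec}\cS_n$. We quote the following from \cite[Main Theorem, Rem.\,1.2]{JR} and \cite[Sect.\,3]{JF}.

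\begin{proposition}\label{prop:JR}
Let $\cS$ be slightly degenerate.
\begin{itemize}
\item[\rm(a)] Up to equivalence there are two indecomposable braided module categories over $\cS$ whose double braiding with $f$ is $-1$. Each has two pairings, and each of the four pairs has four completions. These represent the sixteen minimal extensions of $\cS$.
\item[\rm(b)] The sixteen minimal extensions are pairwise inequivalent as braided categories. Stacking with minimal extensions of $\sVec$ permutes them transitively.
\item[\rm(c)] Each component of the $2$-groupoid of minimal extensions has $\pi_1\cong\pi_2\cong\Z/2$.
\end{itemize}
\end{proposition}

The main step is the next statement, in which $\cE$ is not required to stay transparent.

\begin{proposition}\label{prop:parity}
Suppose that $\cC$ has a ribbon twist $\theta$ with $\theta|_\cE=z\neq1$. Let $\cF=\cC_2\oplus\cT$ be a $\Z/2$-crossed braided fusion category that induces the transposition on $\cC_2$. Then $\cC\oplus\cT$ carries the structure of a $\Z/2$-graded braided fusion category with neutral component $\cC$ and centre $\cE_0$.
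\end{proposition}

By coherence \cite{Ga} we take $\cF$ and the action to be strict. We omit the tensor sign between objects, write $Y\mapsto\bar Y$ for the action, and identify $\cC$ with the first factor of $\cC_2$. In the rest of the argument $U,V,W\in\cC$ and $X,Y\in\cT$. Since the two factors centralise each other,
\begin{equation}\label{eq:layers}
 c_{\bar V,U}\,c_{U,\bar V}=\id .
\end{equation}
We keep $c_{U,X}$. The crossed braiding $c_{X,U}\colon XU\to\bar UX$ leaves the first factor, and we replace it by
\begin{equation}\label{eq:ctilde}
 \tc_{X,U}:=c_{X,\bar U}\,c_{\bar U,X}\,c_{X,U}\,(\id_X\otimes\theta_U)\colon\quad XU\to UX .
\end{equation}

\begin{lemma}\label{lem:module}
With $c_{U,X}$ and $\tc_{X,U}$, the category $\cT$ is an invertible braided module category over $\cC$. For $U\in\cE$ one has $c_{U,X}\,\tc_{X,U}=\id_X\otimes z_U$.
\end{lemma}

\begin{proof}
(1) The three hexagon identities for $c_{U,X}$ hold in $\cF$. For the other three, let $\sigma_1,\sigma_2$ denote the crossed braiding of the first two and of the last two of three tensor factors. They satisfy the braid relation. Words are read from right to left, and by naturality we may leave out twists that occur on both sides of an equation.

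Both $\tc_{WX,U}$ and $\tc_{XW,U}$ are given by the word $\sigma_1\sigma_2^2\sigma_1^2\sigma_2$. Starting from $WXU$, the factor $\sigma_1^2$ acts on $W\bar UX$ and is trivial by \eqref{eq:layers}. This leaves $\sigma_1\sigma_2^3=(c_{W,U}\otimes\id)(\id\otimes\tc_{X,U})$. Starting from $XWU$, the factor $\sigma_2^2$ acts on $X\bar UW$ and is trivial. This leaves $\sigma_1^3\sigma_2=(\tc_{X,U}\otimes\id)(\id\otimes c_{W,U})$.

For the last identity we use $\theta_{UV}=c_{V,U}c_{U,V}(\theta_U\otimes\theta_V)$ and the central element $\Delta^2=\sigma_1\sigma_2^2\sigma_1\sigma_2^2=\sigma_2\sigma_1^2\sigma_2\sigma_1^2$ of the braid group. On $XUV$ we find
\[
 \tc_{X,UV}=(\sigma_2\sigma_1)(\sigma_1\sigma_2)(\sigma_2\sigma_1)\,\sigma_2^2
 =\sigma_2\sigma_1\Delta^2=\sigma_2\Delta^2\sigma_1=\sigma_2^2\,\sigma_1^2\,\sigma_2\,\sigma_1^3 .
\]
In the last word the factor $\sigma_1^2$ acts on $U\bar VX$ and is trivial. What remains is $\sigma_2^3\sigma_1^3=(\id\otimes\tc_{X,V})(\tc_{X,U}\otimes\id)$.

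(2) We show that $\cT$ is invertible over $\cC$. It is invertible over $\cC_2$, so right multiplication is an equivalence from $\cC_2$ to the category $\End_{\cC_2}(\cT)$ of left module functors \cite[Thm.\,6.1]{ENO2}. Every simple object of $\cC_2$ occurs in some $U\bar V$, and $\bar VX\cong XV\cong VX$. Hence $\cT$ is indecomposable over $\cC$, and $\End_\cC(\cT)$ is a fusion category of dimension $\dim\cC$. The forgetful functor $\End_{\cC_2}(\cT)\to\End_\cC(\cT)$ is dominant, being dual to an embedding \cite[Prop.\,5.3]{ENO1}. Put
\[
 a_{X,V}:=c_{\bar V,X}\,c_{X,V}\colon\ XV\to X\bar V .
\]
By \eqref{eq:layers} we have $a_{WX,V}=\id_W\otimes a_{X,V}$. Thus right multiplication by $V$ and by $\bar V$ are isomorphic in $\End_\cC(\cT)$. It follows that right multiplication $\cC\to\End_\cC(\cT)$ is already dominant. As the dimensions agree it is an equivalence, which means that $\cT$ is invertible \cite[Prop.\,4.2]{ENO2}.

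(3) Let $U\in\cE$. Then $a_{-,U}$ is a transformation of left $\cC_2$-module functors, so $a_{X,U}=\id_X\otimes\kappa_U$ for some $\kappa_U\colon U\to\bar U$. The hexagon identities of $\cF$ give $c_{U,XY}\,c_{XY,U}=\id\otimes\kappa_{\bar U}\kappa_U$. Since $XY\in\cC_2$, this implies $\kappa_{\bar U}\kappa_U=\id$. Therefore $c_{U,X}\tc_{X,U}=a_{X,\bar U}\,a_{X,U}\,(\id\otimes\theta_U)=\id\otimes z_U$.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $r(X,Y)$ be the largest subobject of $XY\in\cC_2$ that lies in $\cC$. Then $r$ is a pairing.
\end{lemma}

\begin{proof}
The projection of $\cC_2$ onto $\cC$ is a $\cC$-bimodule functor, so $r$ defines a bimodule functor $\cT\boxtimes_\cC\cT\to\cC$. Since $\Hom(W,r(X,Y))\cong\Hom(W\,{}^*Y,X)$, the object $r(X,Y)$ is the internal Hom $\underline{\Hom}({}^*Y,X)$ over $\cC$. As $\cT$ is invertible, $r$ is an equivalence \cite[Prop.\,4.2]{ENO2}. The hexagon identity for $c_{U,r(X,Y)}$ is inherited from $\cF$. The other one says that
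\[
 (\tc_{X,U}\otimes\id)(\id\otimes\tc_{Y,U})(\varphi\otimes\id_U)=(\id_U\otimes\varphi)\,c_{W,U}
\]
for all $\varphi\colon W\to XY$. Write $\varphi=(\id_X\otimes\psi)(\coev_X\otimes\id_W)$ with $\psi\colon X^*W\to Y$. By naturality in $Y$ and the hexagon identity for $\tc_{X^*W,U}$, it suffices to prove
\begin{equation}\label{eq:coev}
 \Phi_U:=(\tc_{X,U}\otimes\id)(\id\otimes\tc_{X^*,U})(\coev_X\otimes\id_U)=\id_U\otimes\coev_X .
\end{equation}

In $\cF$, naturality and the hexagon identities give the usual formulas for the duals of the braidings,
\[
 (c_{X,U})^*=c_{X^*,\bar U^*},\qquad (c_{\bar U,X})^*=c_{\bar U^*,X^*},\qquad (c_{X,\bar U})^*=c_{X^*,U^*}.
\]
The twist is ribbon, so $(\theta_U)^*=\theta_{U^*}$. Dualising \eqref{eq:ctilde} therefore yields $(\tc_{X,U})^*=\tc_{X^*,U^*}$, that is,
\[
 (\tc_{X,U}\otimes\id)\,\coev_{XU}=(\id\otimes\tc_{X^*,U^*})\,\coev_{UX}\colon\quad \one\to UXU^*X^* .
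\]
Compose both sides with $\id_U\otimes\tc_{X,U^*}\otimes\id_{X^*}$. By the hexagon identity for $\tc_{X,UU^*}$ and naturality, the left side becomes $\coev_U\otimes\coev_X$. The right side becomes $(\id_U\otimes\Phi_{U^*})\,\coev_U$. This proves \eqref{eq:coev} for $U^*$, and hence for every object of $\cC$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Let $A\in\cE_0=\Rep K$ be the algebra of functions on $K$. By Lemma~\ref{lem:module} it has trivial double braiding with all objects of $\cC$ and of $\cT$. The braidings and the pairing therefore descend to $A$-modules. We obtain a slightly degenerate category $\cS=\cC_A$, an invertible braided module category $\cT_A$ over it, and a pairing $r_A$. The fermion $f$ is a summand of the free module on an odd object of $\cE$, so its double braiding with $\cT_A$ is $-1$. By Proposition~\ref{prop:JR}, $(\cT_A,r_A)$ has four completions, and they are pairwise inequivalent as braided categories.

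The group $K$ acts on $A$, and hence on $\cS\oplus\cT_A$. This action preserves the tensor product and all constraints with an argument in $\cS$. An element of $K$ thus transports any completion to a completion, and is a braided equivalence between the two. These two must then coincide. So $K$ acts by braided autoequivalences on each completion $\cM$. Since $\cM$ is non-degenerate, $\cM^K$ has centre $\Rep K$. Its homogeneous components are $\cS^K=\cC$ and $(\cT_A)^K=\cT$.
\end{proof}

To remove the assumption on the twist we use the Main Theorem of \cite{JF}: every braided fusion category embeds in a non-degenerate one in such a way that its centraliser is integral.

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(ii)$\Rightarrow$(iii)}]
We may assume $z\ne1$. By Lemma~\ref{lem:crit}(d), $\cC$ is $2$-permutable. Choose a non-degenerate $\cH\supset\cC$ for which $\cQ=Z_\cH(\cC)$ is integral. Then $\cQ'=\cE$ and $Z_\cH(\cQ)=\cC$. By \cite{GJ} and Lemma~\ref{lem:cent}, $\cQ$ is $2$-permutable.

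An integral fusion category has a spherical structure with positive dimensions \cite[Props.\,8.23,\,8.24]{ENO1}. The corresponding ribbon twist of $\cQ$ restricts to $z$ on $\cE$. By Proposition~\ref{prop:parity}, $\cQ$ has index two in a braided fusion category $\widehat\cQ$ with centre $\cE_0$. Put
\[
 \cD:=(\cH\boxtimes\widehat\cQ^{\,\rev})^\loc_{A_\cQ},
\]
with $A_\cQ$ as in the proof of Lemma~\ref{lem:cent}. This algebra meets the centre $\one\boxtimes\cE_0$ in $\one$. Hence $\cD'=\cE_0$ and $\dim\cD=2\dim\cH/\dim\cQ=2\dim\cC$. Finally, $\cD$ contains $\cC=Z_\cH(\cQ)$ by \eqref{eq:coset}.
\end{proof}

As (i)$\Rightarrow$(ii) is trivial, Theorem~\ref{thm:main} is proved.

\section{Spin permutation groups}\label{sec:spin}

When condition (iii) fails, many permutation groups still have extensions.

\begin{theorem}\label{thm:spin}
Let $\Gamma$ be a finite group and $\Gamma\to\Sym_N$ a homomorphism whose permutation representation $\Gamma\to O(N)$ lifts to a homomorphism $\Gamma\to\Spin(N)$. Then for every braided fusion category $\cC$ the action of $\Gamma$ on $\cC_N$ has an extension. In particular this holds for all permutation groups of odd order.
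\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tann} we may assume $z\neq1$, and by Lemma~\ref{lem:crit}(d) we may assume $N\ge8$. Since extensions pull back, it is enough to treat the preimage $\Gamma$ of the alternating group in $\Spin(N)$. By Schur's theorem this is the universal central extension of the alternating group, so
\begin{equation}\label{eq:superperfect}
 H_1(\Gamma,\Z)=H_2(\Gamma,\Z)=0 .
\end{equation}

(1) Write $\cC=\cS^K$ with $\cS$ slightly degenerate, so that $\cC_N=(\cS_N)^K$. Choose a minimal extension $\cM$ of $\cS$. Under $\cM\boxtimes\cM^\rev=\cZ(\cM)$, the object $f\boxtimes f$ is the unit object with the half-braiding given by the $\Z/2$-grading of $\cM$. Hence there is a canonical equivalence $\cM\odot\cM^\rev\simeq\cZ(\cS)$ \cite[Sect.\,3]{GNN}. It is induced by the tensor product of $\cM$, and so is compatible with group actions on the pair $\cS\subset\cM$. Consider
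\begin{equation}\label{eq:N}
 \cN:=\cZ(\cS)^{\odot N}\simeq\cM^{\odot N}\odot(\cM^\rev)^{\odot N},
\end{equation}
a minimal extension of $\cS_N\boxtimes_{\sVec}\cS_N^\rev$. On the latter category let $K$ act diagonally, and let $\Gamma$ permute the factors of $\cS_N$ only. The first expression in \eqref{eq:N} extends the action of $K$ to $\cN$, and the second extends the action of $\Gamma$. The action of $K$ on $\cZ(\cS)$ is induced by $\cS\rtimes K$. By Lemma~\ref{lem:crit}(c), its action on $\cN$ therefore has zero anomaly.

(2) Extending the action of $K\times\Gamma$ to $\cN$ amounts to choosing a section of a fibration over $BK\times B\Gamma$. Its fibre is the component of $\cN$ in the $2$-groupoid of minimal extensions, which has $\pi_1=\pi_2=\Z/2$ by Proposition~\ref{prop:JR}(c). Step (1) provides a section over $BK\vee B\Gamma$. By \eqref{eq:superperfect}, the reduced homology of $BK\wedge B\Gamma$ vanishes in degrees at most three. So the section extends to $BK\times B\Gamma$, uniquely up to homotopy. The same is true with any other group in place of $K$. Let $u$ be the anomaly of the resulting action of $K\times\Gamma$ on $\cN$.

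(3) There is a surjection $L\to K$ of finite groups such that the action of $L$ on $\cS$ extends to $\cM$ \cite[Sect.\,3]{JF}. The second expression in \eqref{eq:N} then carries an action of $L\times\Gamma$. It has zero anomaly by Lemmas~\ref{lem:anomaly} and~\ref{lem:crit}(c). Over $BL\vee B\Gamma$ it agrees with the pull-back of the action in (2), so by uniqueness the two actions are equivalent. Thus $u$ vanishes on $L\times\Gamma$.

In particular $u$ vanishes on $\Gamma$, and by (1) it vanishes on $K$. It therefore lies in the direct summand
\[
 H^4(BK\wedge B\Gamma,\Cx)=\Hom\big(H_1(K,\Z)\otimes H_3(\Gamma,\Z),\,\Cx\big).
\]
Pull-back to $L$ is injective on this summand, because $H_1(L,\Z)\to H_1(K,\Z)$ is onto. Hence $u=0$.

(4) We have $\dim\cN=(\dim\cS_N)^2$. So $\cN^{K\times\Gamma}$ embeds in a non-degenerate category $\cH$ of dimension $(|\Gamma|\dim\cC_N)^2$. The subcategories $\cC_N^\Gamma$ and $\cP=\cC_N^\rev$ centralise each other and share $\cE$, and Lemma~\ref{lem:crit}(b) applies.
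\end{proof}

\section{Examples and a counterexample}\label{sec:final}

Condition (iii) of Theorem~\ref{thm:main} holds for slightly degenerate categories by Proposition~\ref{prop:JR}. It also holds if $\cC$ lies in a non-degenerate $\cH$ with $Z_\cH(\cC)=\cE$, since one can take $\cD=Z_\cH(\cE_0)$. This gives

\begin{corollary}
Every super-modular category, every braided fusion category with Tannakian centre, and every braided fusion category with a minimal non-degenerate extension is $N$-permutable for all $N$.
\end{corollary}

The condition is nevertheless a real restriction.

\begin{proposition}\label{prop:example}
There is an integral premodular category $\cC$ that is not $N$-permutable for any $N\ge2$. Moreover, no $\Z/2$-crossed braided fusion category with neutral component $\cC_2$ induces the transposition, even if $\cE$ is not required to stay transparent.
\end{proposition}

\begin{proof}
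An integral braided fusion category has a ribbon twist restricting to $z$ on its centre. By Theorem~\ref{thm:main} and Proposition~\ref{prop:parity}, it is thus enough to find an integral $\cC$ that violates (iii).

Recall that the group of braided autoequivalences of the pointed category of a pre-metric group $(A,q)$ is $O(A,q)$, and that the tensor automorphisms of its identity functor form the character group $\widehat A$. The actions lifting a given homomorphism $K\to O(A,q)$, if there are any, form a torsor over $H^2(K,\widehat A)$.

(1) Let $A=\langle s\rangle\oplus\langle e\rangle\oplus\langle f\rangle\cong\Z/8\oplus\Z/2\oplus\Z/2$, with the non-degenerate form
\[
 q(xs+ae+bf)=\exp(2\pi i\,x^2/16)\,(-1)^{ab+b},
\]
and let $B=f^\perp=\langle s,f\rangle$. The pointed category $\cM$ of $A$ is a minimal extension of the pointed category $\cS$ of $B$. The bilinear form identifies $\widehat A$ with $A$ and $\widehat B$ with $A/\langle f\rangle$. The maps
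\[
 g\colon(s,e,f)\mapsto(-s,\,e,\,f),\qquad h\colon(s,e,f)\mapsto(5s+f,\,e+4s,\,f)
\]
are commuting involutions in $O(A,q)$. The obstruction to lifting them to an action on $\cM$ that is trivialised on $\sVec=\langle f\rangle$ lies in $H^3((\Z/2)^2,B)$. The inverse limit of the groups $(\Z/2^k)^2$ has cohomological dimension two. So this class vanishes on $K_1=(\Z/m)^2$ for some power $m\ge8$ of two. Put $K=K_1\times\Z/8$, and let $\rho$ be the resulting action of $K$ on $\cM$, the last factor acting trivially.

(2) Let $\delta$ denote the connecting homomorphism of the sequence of $\Z/8$-modules
\[
 0\to\langle f\rangle\to B\to B/\langle f\rangle\to0 .
\]
We write $g,h$ also for the generators of $K_1$. The values $u(g)=s$ and $u(h)=2s$ define a $1$-cocycle of $K_1$ with values in $B/\langle f\rangle$. Indeed $(h-1)s=4s=(g-1)2s$ modulo $f$, and the sums $\sum_{i<m}g^is$ and $\sum_{i<m}h^i(2s)$ vanish. For any lifts of these values to $B$ one has
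\[
 (h-1)(s+\epsilon f)=4s+f\ \neq\ 4s=(g-1)(2s+\epsilon'f).
\]
So $u$ does not lift to a cocycle with values in $B$, and $\delta u\ne0$. Let $t\in H^1(\Z/8,\Z/8)$ be the identity, and put $v=u\times t\in H^2(K,B/\langle f\rangle)$. By the K\"unneth formula,
\begin{equation}\label{eq:deltav}
 \delta v=\delta u\times(t\bmod2)\neq0\quad\text{in }H^3(K,\Z/2).
\end{equation}
Twist $\rho|_\cS$ by the image of $v$ in $H^2(K,\widehat B)$, and call the result $\rho_v$. The elements of $B/\langle f\rangle$ are the characters of $B$ that are trivial on $f$, so $\rho_v$ is still trivialised on $\sVec$. Let $\cC$ be the equivariantisation of $\cS$ with respect to $\rho_v$. It is integral and has centre $\Rep K\boxtimes\sVec$.

(3) Suppose that $\cC$ satisfies (iii). By \eqref{eq:parity}, de-equivariantising $\cD$ gives a minimal extension of $\cS$ to which $\rho_v$ extends. We may stack it with any minimal extension of $\sVec$ that carries a $K$-action trivialised on $\sVec$, and $\rho_v$ will still extend. Using trivial actions and Proposition~\ref{prop:JR}(b), we arrange that $\rho_v$ extends to $\cM$ itself.

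The only non-trivial isometry of $A$ that fixes $B$ pointwise is $e\mapsto e+f$. So the action on $A$ induced by the extension of $\rho_v$ differs from that of $\rho$ by a homomorphism $\chi\colon K\to\Z/2$. The automorphism $e\mapsto e+f$ of the toric code $\langle e,f\rangle$ lifts to an action of $\Z/4$ trivialised on $\sVec$, because inflation $H^3(\Z/2,\Z/2)\to H^3(\Z/4,\Z/2)$ is zero. Also, $\chi$ lifts to $\Z/4$. Stacking with this action on the toric code leaves $\cM$ unchanged and cancels $\chi$.

Now $\rho$ and the extension of $\rho_v$ induce the same action on $A$, so they differ by a class in $H^2(K,A)$. Its image in $H^2(K,A/\langle f\rangle)$ equals the image of $v$. By naturality of the connecting homomorphism this forces $\delta v=0$, contradicting \eqref{eq:deltav}.
\end{proof}

\begin{rem}
For a modular category, the twisted sector of a transposition is the module category $\cC$ of \cite{BFRS}. When $\cC$ has a ribbon twist with $\theta|_\cE=z\neq1$, that module category still has the transposition as its invariant by Theorem~\ref{thm:azu}. By Proposition~\ref{prop:parity}, however, the twisted sector of any crossed extension is the odd part of a category $\cD$ as in Theorem~\ref{thm:main}(iii), that is, a Ramond sector.
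\end{rem}

\begin{rem}
Our results decide the existence of an extension for a subgroup $\Gamma\subset\Sym_N$ in three situations. If $\cC$ satisfies (iii), it exists for all $\Gamma$. If $\Gamma$ lifts to $\Spin(N)$, it exists for all $\cC$. If $\Gamma$ contains a transposition, it exists exactly when (iii) holds, by Lemma~\ref{lem:crit}(d) and Theorem~\ref{thm:main}. We do not determine which of the remaining subgroups have extensions when (iii) fails.
\end{rem}

\end{document}
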